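\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assinner}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theassinner{#1}\assinner}{\endassinner}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathds{1}}
\newcommand{\F}{\mathcal{F}_{u_0}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
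\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\title[Sharp conditions for boundary attainment]{Sharp conditions for the attainment of boundary data in variational problems with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimizers of relaxed convex functionals with linear growth can miss their Dirichlet data even on a ball. Meyer proved that, in the scalar case and under a mean-convexity condition, this does not happen for data in $W^{\alpha,p}$ with $\alpha p\geq 2$. We find the optimal range: it is $\alpha p\geq\frac23$ in the plane and $\alpha p\geq 1$ in all higher dimensions. Attainment follows from a pointwise capacitary criterion and needs no extra integrability of the minimizer. Below these thresholds we give counterexamples on every $C^2$ domain, for a class of integrands containing those of the least gradient problem and of the non-parametric Plateau problem.

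For systems, we replace uniform convexity of the boundary by mean-convexity. For isotropic integrands we prove attainment if $\alpha\geq\max(\frac1p,\frac12)$, which is optimal in dimension three and higher. In particular, we show that the vectorial least gradient problem on a ball has no solution for a certain datum of class $C^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be bounded with Lipschitz boundary, and let $f:\overline\Omega\times\R^{n\times d}\to\R$ be convex in its second argument with
\begin{align}
C_1^{-1}|\xi|-C_1\leq f(x,\xi)\leq C_1(1+|\xi|).\label{growth}
\end{align}
The Dirichlet problem
\begin{align}
\min_{u\in W^{1,1}_{u_0}(\Omega,\R^n)}\int_\Omega f(x,\D u)\dd x\label{orig}
\end{align}
may have no solution, because minimizing sequences can develop jumps in the interior and lose their trace in the limit. The standard remedy is to minimize over $BV(\Omega,\R^n)$ the relaxed functional
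\begin{equation}\begin{aligned}
\F(u)={}&\int_\Omega f(x,\D^au)\dd x+\int_\Omega f^\infty\Big(x,\frac{\mathrm{d}\D^su}{\mathrm{d}|\D^su|}\Big)\dd|\D^su|\\
&+\int_{\de\Omega}f^\infty(x,(u_0-u)\otimes\nu)\dH.
\end{aligned}\label{relaxed}\end{equation}
Here $\nu$ is the outer normal and
\begin{align}
f^\infty(x,\xi)=\lim_{x'\to x,\ t\to\infty}t^{-1}f(x',t\xi).\label{rec}
\end{align}
In \eqref{relaxed} the boundary condition is only penalized. Whether minimizers still satisfy it depends on the curvature of $\de\Omega$ and on the regularity of $u_0$. This paper is about the second of these.\smallskip

For continuous scalar data, mean-convexity is the relevant condition. This goes back to Jenkins and Serrin \cite{JS} and Miranda \cite{Mir} for the Plateau problem, $f=\sqrt{1+|\xi|^2}$, and to Sternberg, Williams and Ziemer \cite{SWZ} for the least gradient problem, $f=|\xi|$. Anisotropic versions are due to Jerrard, Moradifam and Nachman \cite{JMN} and, recently, to Chen, Lan and Liu \cite{CLL}. Other elliptic integrands are treated, for data which are at least H\"older continuous, by Beck, Bul\'i\v{c}ek and Maringov\'a \cite{BBM} and by Bildhauer and Fuchs \cite{BF}. For the least gradient problem, G\'orny allowed $BV$ data in the plane \cite{G18} and a.e.\ continuous data \cite{G21}; see also Kline \cite{Kline}.

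General $L^1$ data are not attained. Examples were found by Baldo and Modica \cite{BM} for the Plateau problem and by Spradlin and Tamasan \cite{ST} for the least gradient problem in the disc. The latter is the indicator function of a fat Cantor set, and Dos Santos \cite{DS} extended it to planar $C^2$ domains.

The work closest to ours is that of Meyer \cite{Meyer}, which contains the best results we know of for nowhere continuous data. For a large class of scalar integrands he shows that minimizers in $L^2$ attain data in $BV$, or in $W^{\alpha,p}$ with $\alpha p\geq2$, on mean-convex parts of the boundary. For systems he obtains $BV\cap L^2$ data on uniformly convex parts. In \cite[Section 1.2.4]{Meyer} he leaves open whether these spaces are optimal, notes that the construction of \cite{ST} appears to be confined to $W^{\alpha,1}$ with $\alpha<\frac23$, and asks if less regularity suffices for elliptic integrands such as $\sqrt{1+|\xi|^2}$.\smallskip

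We show that the exact condition in the scalar case is $\alpha p\geq\sigma_d$, where
\begin{align*}
\sigma_2:=\tfrac23,\qquad \sigma_d:=1\quad\text{for }d\geq3,
\end{align*}
and that it is the same for the Plateau problem as for the least gradient problem. For systems we find a second obstruction, at $\alpha=\frac12$, which affects even continuous data.

\subsection{Precise set-up and main results}
\subsubsection{The scalar case $n=1$}
As in \cite{Meyer} we allow lower order terms and study
\begin{align}
\min_{u\in BV(\Omega),\ \int_\Omega\lambda u^2\dd x<\infty}\ \F(u)+\int_\Omega gu+\frac\lambda2|u-h|^2\dd x.\label{prob}
\end{align}

\begin{assumption}{A1}\label{A1}
$\Omega\subset\R^d$, $d\geq 2$, is a bounded open set with Lipschitz boundary, and $U$ is a nonempty, relatively open part of $\de\Omega$ of class $C^2$.
\end{assumption}

\begin{assumption}{A2}\label{A2}
The integrand $f$ has the following properties.
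\begin{itemize}
\item It is continuous, convex in $\xi$ and satisfies \eqref{growth}.
\item The limit \eqref{rec} exists, and $\D_\xi f^\infty$ exists and is $C^1$ in $(x,\xi)$ for $x\in\overline\Omega$, $\xi\neq0$.
\item With $x$ ranging over a neighborhood of $U$, we have
\begin{align}
\omega(R):=\sup\big\{f^\infty(x,\xi)-z\cdot\xi\ \big|\ |\xi|\geq R,\ z\in\de_\xi f(x,\xi)\big\}\xrightarrow{R\to\infty}0.\label{omega}
\end{align}
\end{itemize}
\end{assumption}

Let $\fd$ be the distance to $\de\Omega$. On $U$ we use the generalized mean curvature of \cite{JMN,Meyer},
\begin{align*}
H:=\min\Big(-\div\big(\D_\xi f^\infty(\cdot,\D\fd)\big),\ \div\big(\D_\xi f^\infty(\cdot,-\D\fd)\big)\Big).
\end{align*}
For $f^\infty=|\cdot|$ it is the sum of the principal curvatures.

\begin{assumption}{A3}\label{A3}
$g\in L^d(\Omega)$, $0\leq\lambda\in L^\infty(\Omega)$ and $h\in L^2(\Omega)$. Near $U$, the function $h$ is in $BV$ or is continuous up to $U$.
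\end{assumption}

If $\lambda=0$ near $U$, the last requirement costs nothing, since we may set $h=0$ there.

\begin{assumption}{A4}\label{A4}
For $\Hd$-a.e.\ $x\in U$,
\begin{align}
\esslimsup_{\Omega\ni y\to x}\big|g(y)+\lambda(y)(u_0(x)-h(x))\big|<H(x).\label{curv}
\end{align}
\end{assumption}

\begin{assumption}{A5}\label{A5}
$u_0\in L^1(\de\Omega)$ satisfies one of the following:
\begin{itemize}
\item $u_0\in W^{\alpha,p}_{loc}(U)$ for some $\alpha\in(0,1)$ and $p\in[1,\infty)$ with $\alpha p\geq\sigma_d$;
\item $u_0\in BV_{loc}(U)$;
\item $u_0$ is continuous at $\Hd$-a.e.\ point of $U$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{T1}
Under \ref{A1}--\ref{A5}, the trace of every minimizer of \eqref{prob} equals $u_0$ a.e.\ on $U$.
\end{theorem}

For $d\geq2$, the hypotheses of \cite[Theorem 1.1]{Meyer} imply ours.\footnote{We take $\D^2_\xi f^\infty$ to be jointly continuous. The list of assumptions in \cite{Meyer} only bounds it uniformly in $x$, but the continuity of $H$ is asserted and used there.} In particular, if $f$ is $C^2$ for large $\xi$, then \eqref{omega} is the condition imposed there on $\D^2_\xi f$, integrated along rays. Besides lowering $2$ to $\sigma_d$, Theorem \ref{T1} drops the assumption $u\in L^2$ and, for continuous data, the assumption $f=f^\infty$.

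All three cases come from one criterion. We call a measurable set $A\subset\de\Omega$ \emph{thin} at $x\in U$ if
\begin{align}
\liminf_{r\searrow0}\ \inf_\chi\ r^{1-d}\int_{\de\Omega\cap B_r(x)}(1-\chi)^2+r^2|\nabla\chi|^2+r^{-2}\one_A\chi^2\dH=0,\label{thin}
\end{align}
where $\chi$ runs over Lipschitz functions with values in $[0,1]$. We call $x$ a \emph{regular point} of $u_0$ if $\{u_0>s\}$ is thin at $x$ for every $s>u_0(x)$ and $\{u_0<s\}$ is thin at $x$ for every $s<u_0(x)$.

\begin{theorem}\label{T2}
Let $u_0\in L^1(\de\Omega)$, assume \ref{A1}--\ref{A4}, and let $u$ minimize \eqref{prob}. Then $u(x)=u_0(x)$ at $\Hd$-a.e.\ regular point $x\in U$ of $u_0$.
\end{theorem}

The number $\sigma_d$ cannot be lowered on any domain, provided that $f^\infty$ is elliptic in the sense that
\begin{align}
\D_\xi^2\big((f^\infty)^2\big)\geq C_2\,\mathrm{Id}\quad\text{for $\xi\neq0$, with a constant }C_2>0.\label{ell}
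\end{align}

\begin{theorem}\label{T3}
Assume \ref{A1}, \ref{A2} and \eqref{ell}. There are a compact set $S\subset U$ with $\Hd(S)>0$ and a number $M_0\geq0$ such that:

\noindent\textbf{a)} $\one_S\in W^{\alpha,p}(\de\Omega)$ whenever $\alpha p<\sigma_d$.

\noindent\textbf{b)} If $u_0\in L^1(\de\Omega)$ and $u_0\leq0$ outside $S$, then every minimizer of $\F$ satisfies $u\leq M_0$.

In particular, for $M>M_0$ every minimizer misses the datum $M\one_S$ a.e.\ on $S$. If $f=f^\infty$, one can take $M_0=0$.
\end{theorem}

\subsubsection{The vectorial case $n\geq1$}
Here we consider minimizers of $\F$, without lower order terms.

\begin{assumption}{B1}\label{B1}
$f:\R^{n\times d}\to\R$ does not depend on $x$ and satisfies \ref{A2} and \eqref{ell}. There are norms $N_1$ on $\R^n$ and $N_2$ on $\R^d$, of class $C^2$ away from $0$, with
\begin{align}
\D f^\infty(a\otimes b)=\D N_1(a)\otimes\D N_2(b)\quad\text{for }a,b\neq0.\label{split}
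\end{align}
\end{assumption}

\begin{assumption}{B2}\label{B2}
$H_2:=-\div(\D N_2(\D\fd))$ is positive a.e.\ on $U$.
\end{assumption}

\begin{theorem}\label{T4}
Assume \ref{A1}, \ref{B1} and \ref{B2}. There is a $q=q(f)\in(1,2]$, with $q=2$ if $f$ is a function of $|\xi|$, for which the following holds. If $u_0\in L^1(\de\Omega,\R^n)$ and
\begin{align*}
u_0\in BV_{loc}(U,\R^n)\qquad\text{or}\qquad u_0\in W^{\alpha,p}_{loc}(U,\R^n)\ \text{ with }\ \alpha\geq\max\Big(\frac1p,\frac1q\Big),
\end{align*}
then the trace of every minimizer of $\F$ equals $u_0$ a.e.\ on $U$.
\end{theorem}

This contains \cite[Theorem 1.4]{Meyer}, where $U$ is uniformly convex, $u_0\in BV\cap L^2$ and $u\in L^2$. Indeed, it is assumed there that $\D f^\infty(a\otimes b)=\mu_1(a)\otimes\mu_2(b)$ with odd $\mu_i$. Then $f^\infty(a\otimes b)=N_1(a)N_2(b)$ for $N_i(a)=|\mu_i(a)\cdot a|$, and differentiating gives \eqref{split}. Moreover $H_2=-\operatorname{tr}(\D^2N_2(\D\fd)\D^2\fd)$, and \eqref{ell} makes $\D^2N_2(\nu)$ positive definite on $\nu^\perp$. So \ref{B2} holds on uniformly convex boundaries.

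The restriction $\alpha\geq\frac12$ has no scalar counterpart, but it cannot be removed.

\begin{theorem}\label{T5}
Let $\Omega=B_1(0)\subset\R^d$, $n=2$ and $f(\xi)=|\xi|$. There is a $u_0\in C^{1/2}(\de\Omega,\R^2)$ with $u_0\neq0$ a.e.\ for which $u=0$ is the only minimizer of $\F$.
\end{theorem}

The exponent $\frac12$ plays a similar role in the boundary rigidity of $C^{1,\alpha}$ isometric embeddings, found by De Lellis and Inauen \cite{DI}.

\subsection{Further discussion}
\subsubsection{Uniqueness}
For $f=\sqrt{1+|\xi|^2}$ and connected $\Omega$, minimizers of $\F$ are unique up to an additive constant, for every $n$ \cite{BS}. Under the hypotheses of Theorem \ref{T1} (with $g=\lambda=0$) or Theorem \ref{T4} they are therefore unique. For instance, it is enough that $u_0$ is in $W^{1/2,2}$ on some open piece of the boundary with positive mean curvature.

\subsubsection{The trace space of functions of least gradient}
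The functional $\F$ has a minimizer, and its minimum equals the infimum in \eqref{orig}; see \cite[Propositions 3.2 and 3.3]{Meyer}. Hence the problem of minimizing $|\D u|(\Omega)$ among $BV$ functions with trace $u_0$ is solvable exactly when some minimizer of $\F$, with $f=|\cdot|$, attains $u_0$.

\begin{corollary}\label{cor}
Let $\alpha\in(0,1)$ and $p\in[1,\infty)$.

\noindent\textbf{a)} Let $\de\Omega$ be $C^2$ with positive mean curvature. The least gradient problem is solvable for all $u_0\in W^{\alpha,p}(\de\Omega)$ if and only if $\alpha p\geq\sigma_d$.

\noindent\textbf{b)} Let $\Omega$ be a ball, $d\geq3$ and $n\geq2$. It is solvable for all $u_0\in W^{\alpha,p}(\de\Omega,\R^n)$ if and only if $\alpha\geq\max(\frac1p,\frac12)$.
\end{corollary}
\begin{proof}
Theorems \ref{T1} and \ref{T3} give a), and Theorem \ref{T4} gives sufficiency in b). If $u_0$ has values in a subspace of $\R^n$, the orthogonal projection onto that subspace does not increase $\F$, so it maps minimizers to minimizers. Thus the data of Theorems \ref{T3} and \ref{T5} remain counterexamples in $\R^n$. They cover $\alpha<\frac1p$ and $\alpha<\frac12$ respectively.
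\end{proof}

Since $W^{1,p}(\Omega)$ has the trace space $W^{1-1/p,p}(\de\Omega)$ for $p>1$, part a) says that all traces of $W^{1,p}$ functions are admissible exactly if $p\geq\frac53$ for $d=2$ and $p\geq2$ for $d\geq3$.

\subsubsection{Comments on optimality}
Some cases are not settled here. For systems with $d=2$, the proof of Corollary \ref{cor} b) gives the exact range only if $p\geq2$. We do not determine the best $q(f)$ for anisotropic systems. We also make no claim about integrands which violate \eqref{omega}.

\subsection{Organisation of the paper}
Section \ref{S2} collects notation and standard facts, and Section \ref{S3} derives an Euler--Lagrange equation valid for all minimizers. The attainment theorems are proved in Section \ref{S4}, up to four lemmata which are proved in Section \ref{S5}. Sections \ref{S6} and \ref{S7} contain the two counterexamples, and the appendix two inequalities from convex analysis.

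\section{Preliminaries and notation}\label{S2}
\subsection{Conventions}
Throughout, $m=d-1$. Matrices carry the Euclidean norm and scalar product, the latter written with a dot. The Lebesgue measure of $E$ is $|E|$, and $\nabla$ is the gradient on $\de\Omega$ or on $\R^m$. By $\varrho_\tau$ we denote a standard mollifier on $\R^m$ supported in $B_\tau(0)$. Constants $c,C>0$ and those implicit in $\lesssim$, $\approx$ may depend on $\Omega$, $f$ and the boundary point near which we work, but never on the scales $r,\tau$.

\subsection{The space \texorpdfstring{$BV$}{BV}}
We write $\D w=\D^aw\,\mathcal L^d+\D^sw$ and use the same letter for $w\in BV(\Omega)$ and its trace. Our reference is \cite{AFP}. We need the Sobolev inequality and the Gauss--Green formula for Lipschitz fields $Y$:
\begin{gather}
\|w\|_{L^{d/(d-1)}(\Omega)}\lesssim|\D w|(\Omega)+\int_{\de\Omega}|w|\dH,\label{sob}\\
\int_\Omega Y\cdot\mathrm{d}\D w+\int_\Omega w\div Y\dd y=\int_{\de\Omega}w\,Y\cdot\nu\dH.\label{gg}
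\end{gather}
If $P$ is $C^1$ and Lipschitz, the chain rule \cite[Theorem 3.96]{AFP} reads
\begin{align}
\D^a(P\circ w)=\D P(w)\D^aw,\qquad \D^s(P\circ w)=\Big(\int_0^1\D P(w_t)\dd t\Big)\D^sw.\label{chain}
\end{align}
Here $w_t=(1-t)w^-+tw^+$ at jump points, and $w_t$ is the approximate limit elsewhere. If $w$ is scalar and $P$ is Lipschitz and nondecreasing, the first identity still holds and $\D^s(P\circ w)$ has a bounded nonnegative density with respect to $\D^sw$ \cite[Theorem 3.99]{AFP}.

\subsection{Elements of convex analysis}
Assume \ref{A2} and let
\begin{align*}
K_x=\{z\mid z\cdot\xi\leq f^\infty(x,\xi)\text{ for all }\xi\}.
\end{align*}
By \eqref{growth} we have $C_1^{-1}|\xi|\leq f^\infty(x,\xi)\leq C_1|\xi|$, so $K_x\subset\overline{B_{C_1}(0)}$. All subgradients of $f(x,\cdot)$ and $f^\infty(x,\cdot)$ lie in $K_x$. In particular both functions are $C_1$-Lipschitz, and $\omega(0)<\infty$. Moreover $z\cdot\xi=f^\infty(x,\xi)$ for $z\in\de_\xi f^\infty(x,\xi)$.

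\begin{lemma}\label{conv}
There is a $c_1>0$ such that for all $x\in\overline\Omega$, $z\in K_x$ and $|\xi|=|\xi'|=1$,
\begin{align}
(\D_\xi f^\infty(x,\xi)-z)\cdot\xi\geq c_1|\D_\xi f^\infty(x,\xi)-z|^2\label{fen}
\end{align}
and, if \eqref{ell} holds,
\begin{align}
f^\infty(x,\xi)-\D_\xi f^\infty(x,\xi')\cdot\xi\geq c_1|\xi-\xi'|^2.\label{ell2}
\end{align}
\end{lemma}
Inequality \eqref{fen} is \cite[Lemma 2.2]{Meyer}. Short proofs of both are given in Appendix \ref{app}.

\subsection{Fractional Sobolev spaces}
For $\alpha\in(0,1)$, $p\in[1,\infty)$ and an open subset $V$ of $\de\Omega$ or $\R^m$, the space $W^{\alpha,p}(V)$ consists of the $w\in L^p(V)$ with
\begin{align*}
\int_V\int_V\frac{|w(y)-w(y')|^p}{|y-y'|^{m+\alpha p}}\dH(y)\dH(y')<\infty.
\end{align*}
This space and $BV$ are preserved by bi-Lipschitz charts.

\section{The Euler--Lagrange equation}\label{S3}
Describing minimizers by a dual field is classical; see \cite{Anz,MRS} and \cite[Section 3]{Meyer}. The version below gives the field values also on the singular part of $\D u$ and on the boundary. No pairing theory is then needed, and so no integrability of $u$ either.

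\begin{lemma}\label{EL}
Let $u_0\in L^1(\de\Omega,\R^n)$ and assume \ref{A1} and \ref{A2}. Let $u$ minimize \eqref{prob} under \ref{A3}, or let $u$ minimize $\F$, in which case we put $g=\lambda=h=0$. Set $G=g+\lambda(u-h)$. Then there is a Borel map $z:\overline\Omega\to\R^{n\times d}$ with $z(y)\in K_y$ and
\begin{align}
&z\in\de_\xi f(y,\D^au)&&\text{a.e.\ in }\Omega,\label{z1}\\
&z\in\de_\xi f^\infty\big(y,\tfrac{\mathrm{d}\D^su}{\mathrm{d}|\D^su|}\big)&&|\D^su|\text{-a.e.},\label{z2}\\
&z\in\de_\xi f^\infty(y,(u_0-u)\otimes\nu)&&\Hd\text{-a.e.\ on }\de\Omega,\label{z3}
\end{align}
such that
\begin{align}
\int_\Omega z\cdot\mathrm{d}\D\varphi+\int_\Omega G\varphi\dd y=\int_{\de\Omega}z\cdot(\varphi\otimes\nu)\dH\label{weak}
\end{align}
for all $\varphi\in BV(\Omega,\R^n)$ with $|\D^s\varphi|\ll|\D^su|$ and $\int_\Omega\lambda|\varphi|^2\dd y<\infty$.
\end{lemma}
\begin{proof}
Let $\mu$ be the sum of the mutually singular measures $\mathcal L^d|_\Omega$, $|\D^su|$ and $\Hd|_{\de\Omega}$. Put $L=f$ on a set carrying the first and null for the other two, and $L=f^\infty$ elsewhere. Then $I(\xi)=\int L(y,\xi(y))\dd\mu$ is convex and Lipschitz on $L^1(\mu,\R^{n\times d})$.

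For $\varphi$ as in the statement, let $T\varphi$ be $\mathrm{d}\D\varphi/\mathrm{d}\mu$ in $\Omega$ and $-\varphi\otimes\nu$ on $\de\Omega$. The map $T$ is linear and, by \eqref{sob}, injective. Let $\xi_u$ be $\mathrm{d}\D u/\mathrm{d}\mu$ in $\Omega$ and $(u_0-u)\otimes\nu$ on $\de\Omega$. By the homogeneity of $f^\infty$ we have $\F(u+\varphi)=I(\xi_u+T\varphi)$. Also $G\varphi\in L^1$, by \eqref{sob} and H\"older's inequality. Comparing $u$ with $u+t\varphi$, using convexity and letting $t\searrow0$ gives
\begin{align*}
-\int_\Omega G\varphi\dd y\leq I(\xi_u+T\varphi)-I(\xi_u).
\end{align*}
By the Hahn--Banach theorem, $T\varphi\mapsto-\int G\varphi$ extends to a linear functional on $L^1(\mu,\R^{n\times d})$ which lies below $I(\xi_u+\cdot)-I(\xi_u)$. It is therefore bounded and represented by some $z\in L^\infty(\mu)$, which gives \eqref{weak}. Evaluating the upper bound at $a\one_A$, for Borel sets $A$ and rational matrices $a$, shows that $z\in\de_\xi L(y,\xi_u)$ $\mu$-a.e. This is \eqref{z1}--\eqref{z3}. On the exceptional set we put $z=0$.
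\end{proof}

\section{Proof of the main theorems \ref{T1}, \ref{T2} and \ref{T4}}\label{S4}
\subsection{The strategy}
We take three ideas from \cite{Meyer}: comparing $z$ with a field built from $\D_\xi f^\infty$ and the normal, in a region of width $r$ and depth about $r^2$; controlling their difference by \eqref{fen}; and treating large gradients by \eqref{omega}. Our proof differs in the test function. We use a weight which decays in the normal direction and has an arbitrary tangential profile $\eta$. Its normal derivative produces a quadratic term which absorbs the errors. The result is a Caccioppoli inequality, Lemma \ref{cacc}, in which the datum appears only through one superlevel set. We are then free to choose $\eta$ so that it avoids most of that set, and \eqref{thin} measures the cost of doing so.

\subsection{Preparations}
Fix $x\in U$. Near $x$, the function $\fd$ is $C^2$ up to the boundary, the nearest point projection $\pi$ onto $\de\Omega$ is $C^1$, and $(y,t)\mapsto y-t\nu_y$ is a $C^1$ diffeomorphism with inverse $(\pi,\fd)$; see \cite[Section 14.6]{GT}. On $U$ we have $\D\fd=-\nu$. For small $r$ and $0<\tau\leq r$ set
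\begin{align*}
C_x^r=\de\Omega\cap B_r(x),\qquad D_x^{r,\tau}=\{y-t\nu_y\mid y\in C_x^r,\ 0<t<\tau\}.
\end{align*}
For $w\geq0$ we have $\int_{D_x^{r,\tau}}w\circ\pi\dd y\approx\tau\int_{C_x^r}w\dH$.

\begin{lemma}\label{trace}
Let $w$ be of class $BV$ near $U$. Then
\begin{align}
\frac1\tau\int_{D_x^{r,\tau}}|w-w\circ\pi|\dd y\lesssim|\D w|(D_x^{r,\tau}),\label{tr1}
\end{align}
and for $\Hd$-a.e.\ $x\in U$,
\begin{align}
\lim_{r\searrow0}\ \sup_{0<\tau\leq r}\ \frac1{\tau r^m}\int_{D_x^{r,\tau}}|w-w(x)|\dd y=0.\label{tr2}
\end{align}
\end{lemma}
The proof is in Section \ref{S51}. Clearly \eqref{tr2} also holds if $w$ is continuous up to $U$.

Given a Lipschitz function $\eta:\de\Omega\to[0,1]$ which vanishes outside $C_x^r$, we define
\begin{align}
\psi=(\eta\circ\pi)\Big(1-\frac\fd\tau\Big)\ \text{ in }D_x^{r,\tau},\qquad\psi=0\ \text{ in the rest of }\Omega.\label{psi}
\end{align}
This weight is Lipschitz and has trace $\eta$. In $D_x^{r,\tau}$,
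\begin{align*}
\D(\psi^2)=2\psi\Big(1-\frac\fd\tau\Big)\D(\eta\circ\pi)-\frac2\tau\psi\,(\eta\circ\pi)\,\D\fd.
\end{align*}
Since $\eta\circ\pi\geq\psi$, Young's inequality gives for $Y\in\R^d$ and $b\geq0$ the implication
\begin{align}
|Y|\leq b,\quad -Y\cdot\D\fd\geq c_1b^2\quad\Longrightarrow\quad Y\cdot\D(\psi^2)\geq\frac{c_1}\tau\psi^2b^2-C\tau|\nabla\eta|^2\circ\pi.\label{weight}
\end{align}

\subsection{Proof of Theorem \ref{T2}}
Near $x$ we define the $C^1$ field $\hat z(y)=\D_\xi f^\infty(y,\D\fd(y))$. Let $\phi(t)=t_+^2/(1+t^2)$. This function is $C^1$ and satisfies $0\leq\phi\leq1$ and $0\leq\phi'\leq2\sqrt\phi$.

\begin{lemma}\label{cacc}
For all $s\in\R$, and with a constant independent of $s$ and $\eta$,
\begin{align}
\frac1\tau\int_\Omega(G-\div\hat z)\,\psi^2\phi(u-s)\dd y\lesssim\int_{C_x^r}\tau|\nabla\eta|^2+\frac1\tau\one_{\{u_0>s\}}\eta^2+\eps(\tau)\dH,\label{eqcacc}
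\end{align}
where $\eps(\tau)=\tau^{1/2}+\omega(\tau^{-1/4})$.
\end{lemma}
\begin{proof}
Let $Z=z-\hat z$ and $\varphi=\psi^2\phi(u-s)$. We omit the argument $u-s$ below. Subtracting \eqref{gg} for $\hat z$ from \eqref{weak} gives
\begin{align}
\int_\Omega(G-\div\hat z)\varphi\dd y+\int_\Omega Z\cdot\mathrm{d}\D\varphi=\int_{\de\Omega}\varphi\,Z\cdot\nu\dH.\label{ident}
\end{align}
At boundary points with $u>u_0$ we have $Z=0$ by \eqref{z3}, and at those with $u\leq s$ we have $\varphi=0$. At all others $u_0>s$. So the right-hand side is at most $C\int\one_{\{u_0>s\}}\eta^2\dH$.

By \eqref{z2} and $\hat z\in K_y$, the measure $Z\cdot\D^su$ is nonnegative. By \eqref{chain}, so is $Z\cdot\D^s\varphi$. The absolutely continuous part is
\begin{align*}
Z\cdot\D^a\varphi=\phi\,Z\cdot\D(\psi^2)+\psi^2\phi'\,Z\cdot\D^au.
\end{align*}
By \eqref{fen} we may apply \eqref{weight} with $Y=Z$ and $b=|Z|$, so that
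\begin{align*}
\phi\,Z\cdot\D(\psi^2)\geq\frac{c_1}\tau\psi^2\phi|Z|^2-C\tau|\nabla\eta|^2\circ\pi.
\end{align*}
Let $R=\tau^{-1/4}$. Where $|\D^au|\geq R$, we have $Z\cdot\D^au\geq-\omega(R)$ by \eqref{z1} and $\hat z\in K_y$. Elsewhere $Z\cdot\D^au\geq-R|Z|$. Therefore
\begin{align*}
\phi'\,Z\cdot\D^au\geq-2R\sqrt\phi\,|Z|-2\omega(R)\geq-\frac{c_1}\tau\phi|Z|^2-C\eps(\tau).
\end{align*}
Together, $Z\cdot\D^a\varphi\geq-C(\tau|\nabla\eta|^2\circ\pi+\eps(\tau))$ in $D_x^{r,\tau}$. We insert this in \eqref{ident} and divide by $\tau$.
\end{proof}

Now let $x$ be a regular point at which \eqref{curv} holds and \eqref{tr2} holds for $u$ and $h$. Replacing $(u,u_0,g,h,f(y,\xi))$ by $(-u,-u_0,-g,-h,f(y,-\xi))$ preserves all hypotheses. It is thus enough to rule out $u(x)>u_0(x)$. Suppose that this holds, and fix $s\in(u_0(x),u(x))$.

We write
\begin{align*}
G=\big[g+\lambda(u_0(x)-h(x))\big]+\lambda(u-u_0(x))-\lambda(h-h(x)).
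\end{align*}
The middle term is nonnegative on $\{u>s\}$. The function $-\div\hat z$ is continuous and at least $H(x)$ at $x$. By \eqref{curv} there is hence a $c_0>0$ with $G-\div\hat z\geq c_0-\lambda|h-h(x)|$ a.e.\ on $\{u>s\}$ near $x$. With $a=c_0\phi(u(x)-s)>0$, this gives
\begin{align}
(G-\div\hat z)\phi(u-s)\geq a-2c_0|u-u(x)|-\|\lambda\|_\infty|h-h(x)|\quad\text{a.e.\ near }x.\label{lower}
\end{align}
Since $\{u_0>s\}$ is thin at $x$, there are radii $r\to0$ and functions $\chi=\chi_r$ along which the expression in \eqref{thin} tends to zero. Fix $\kappa\in(0,1)$ and choose
\begin{align*}
\tau=\kappa r^2,\qquad\eta(y)=\chi(y)\Big(1-\frac{|y-x|}r\Big)_+.
\end{align*}
As $|\nabla\eta|^2\leq2r^{-2}+2|\nabla\chi|^2$, the right-hand side of \eqref{eqcacc} is at most $C\kappa r^m+o(r^m)$. As $\int_{C_x^r}(1-\chi)^2\dH=o(r^m)$, we have $\tau^{-1}\int\psi^2\dd y\approx\int\eta^2\dH\gtrsim r^m$ for small $r$. By \eqref{lower} and \eqref{tr2}, the left-hand side of \eqref{eqcacc} is then at least $car^m-o(r^m)$. It follows that $a\leq C\kappa$ with $C$ independent of $\kappa$. This is false for small $\kappa$.\qed

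\subsection{Proof of Theorem \ref{T1}}
The theorem follows from Theorem \ref{T2} and the next lemma, which is proved in Section \ref{S52}.

\begin{lemma}\label{regular}
Under \ref{A5}, $\Hd$-a.e.\ point of $U$ is a regular point of $u_0$.
\end{lemma}

\subsection{Proof of Theorem \ref{T4}}
Superlevel sets are no longer available, so we compare $u$ with a mollification of $u_0$. For $v\in\R^n\setminus\{0\}$ let $\Pi_v=N_1(v)^{-1}\,v\otimes\D N_1(v)\in\R^{n\times n}$. These matrices are uniformly bounded and satisfy $\Pi_vv=v$. The exponent $q$ comes from the following lemma.

\begin{lemma}\label{alg}
There is a $q\in(1,2]$, with $q=2$ if $f$ is a function of $|\xi|$, such that
\begin{align*}
\big(z-\D f^\infty(v\otimes b)\big)\cdot(\xi+\beta\Pi_v\xi)\geq-C\big(f^\infty(\xi)-z\cdot\xi\big)
\end{align*}
for all $v\neq0$, $b\in S^{d-1}$, $\beta\in[0,q-1]$, $\xi\in\R^{n\times d}$ and $z\in\de f(\xi)\cup\de f^\infty(\xi)$.
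\end{lemma}

Fix a chart of $U$ and a point $x$ in it. Let $u_\tau=u_0*\varrho_\tau$, computed in this chart, and set
\begin{align*}
a_\tau=|u_0-u_\tau|+\tau|\nabla u_\tau|,\qquad\Theta(t)=\min(t,t^q).
\end{align*}

\begin{lemma}\label{moll}
For small $r$, the quantity $\limsup_{\tau\searrow0}\tau^{-1}\int_{C_x^r}\Theta(a_\tau)\dH$ vanishes in the $W^{\alpha,p}$ case, and it is $\lesssim|\D^su_0|(\overline{C_x^r})$ in the $BV$ case.
\end{lemma}
Both lemmata are proved in Section \ref{S53}.

\textbf{Step 1. The test function.} For $v\in\R^n$ define
\begin{align*}
\fb(v)=\Big(\frac{N_1(v)}{1+N_1(v)}\Big)^{q-1},\qquad P(v)=\fb(v)v,\qquad\Phi(v)=N_1(P(v)).
\end{align*}
The maps $P$ and $\Phi$ are $C^1$ and Lipschitz, with derivative zero at $0$. For $v\neq0$,
\begin{align}
\D P(v)=\fb(v)(\mathrm{Id}+\beta\Pi_v)\quad\text{with }\beta=\frac{q-1}{1+N_1(v)}.\label{DP}
\end{align}
Let $\hat\zeta=\D N_2(\D\fd)$ and $\hat z(y,v)=\D N_1(v)\otimes\hat\zeta(y)$, with $\hat z(y,0)=0$. By \eqref{split}, $\hat z(y,v)=\D f^\infty(v\otimes\D\fd(y))$ for $v\neq0$. Since $\D N_1$ is $0$-homogeneous, all $b\in\R^d$ and $\xi\in\R^{n\times d}$ satisfy
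\begin{align}
\hat z\cdot(P(v)\otimes b)=\Phi(v)\,\hat\zeta\cdot b,\qquad\hat z\cdot(\D P(v)\xi)=\hat\zeta\cdot(\D\Phi(v)\xi).\label{null}
\end{align}
From now on $\bar u=u_\tau\circ\pi$, $v=u-\bar u$ and $Z=z-\hat z(\cdot,v)$, and $\fb,P,\Phi$ are evaluated at $v$. Let $\psi$ be given by \eqref{psi} with $\eta=(1-|\cdot-x|/r)_+$. We test \eqref{weak} with $\psi^2P$ and subtract \eqref{gg} for $\hat\zeta$ and $\psi^2\Phi$. By \eqref{chain} and \eqref{null}, the singular parts contribute
\begin{align*}
\int_\Omega\psi^2\int_0^1(z-\hat z(\cdot,v_t))\cdot\Big(\D P(v_t)\frac{\mathrm{d}\D^su}{\mathrm{d}|\D^su|}\Big)\dd t\dd|\D^su|
\end{align*}
to the left-hand side. This is nonnegative by \eqref{z2}, \eqref{DP} and Lemma \ref{alg}. Hence
\begin{equation}\begin{aligned}
&\int_\Omega-\psi^2\Phi\div\hat\zeta+Z\cdot(P\otimes\D(\psi^2))+\psi^2Z\cdot\big(\D P(v)(\D^au-\D\bar u)\big)\dd y\\
&\qquad\leq\int_{\de\Omega}\eta^2Z\cdot(P\otimes\nu)\dH.
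\end{aligned}\label{vident}\end{equation}

\textbf{Step 2. Estimates.} The conjugate exponent $q'$ is at least $2$, and $\fb^{q'}\leq\Phi$. Since $Z$ is bounded, $(\fb|Z|)^{q'}\lesssim\Phi|Z|^2$. Using Young's inequality for $t\leq1$ and boundedness for $t\geq1$, we get
\begin{align}
\fb|Z|\,t\leq\eps\,\Phi|Z|^2+C(\eps)\Theta(t)\quad\text{for all }t\geq0,\ \eps>0.\label{young}
\end{align}
By \eqref{fen},
\begin{align}
-Z\cdot(v\otimes\D\fd)\geq c_1|v||Z|^2.\label{vfen}
\end{align}
We can thus apply \eqref{weight} with $Y=Z^Tv/|v|$ and $b=|Z|$. As $\Phi\approx|P|\leq|v|$, this gives
\begin{align*}
Z\cdot(P\otimes\D(\psi^2))\geq\frac{c_2}\tau\psi^2\Phi|Z|^2-C\tau r^{-2}|v|
\end{align*}
for some $c_2>0$. For the next term let $R>0$, and use \eqref{z1} and Lemma \ref{alg} where $|\D^au|\geq R$. Together with \eqref{young} for $t=\tau R$ and $t=\tau|\D\bar u|$, we obtain
\begin{align*}
Z\cdot\big(\D P(v)(\D^au-\D\bar u)\big)&\geq-C\omega(R)-C\fb|Z|(R+|\D\bar u|)\\
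&\geq-\frac{c_2}\tau\Phi|Z|^2-C\Big(\omega(R)+\tau^{q-1}R^q+\frac1\tau\Theta(a_\tau\circ\pi)\Big).
\end{align*}
On the boundary let $B=Z\cdot(P\otimes\nu)$. By \eqref{vfen} we have $B\gtrsim\Phi|Z|^2$. By \eqref{z3} and $\hat z\in K_y$ we have $Z\cdot((u-u_0)\otimes\nu)\leq0$. So \eqref{young} gives
\begin{align*}
B\leq\fb|Z||u_0-u_\tau|\leq\tfrac12B+C\Theta(a_\tau),
\end{align*}
that is, $B\lesssim\Theta(a_\tau)$. Inserting the three estimates in \eqref{vident} yields
\begin{align*}
-\frac1\tau\int_\Omega\psi^2\Phi\div\hat\zeta\dd y\lesssim\frac1\tau\int_{C_x^r}\Theta(a_\tau)\dH+\omega(R)+\tau^{q-1}R^q+r^{-2}\int_{D_x^{r,\tau}}|v|\dd y.
\end{align*}

\textbf{Step 3. The limit.} We let $\tau\searrow0$ and then $R\to\infty$. By \eqref{tr1} and since $u_\tau\to u_0$ in $L^1(C_x^r)$, we have $\tau^{-1}\int_{D_x^{r,\tau}}|v-(u-u_0)\circ\pi|\dd y\to0$. Therefore
\begin{align*}
\int_{C_x^r}\eta^2H_2\,\Phi(u-u_0)\dH\lesssim\limsup_{\tau\searrow0}\frac1\tau\int_{C_x^r}\Theta(a_\tau)\dH.
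\end{align*}
By Lemma \ref{moll}, the right-hand side is $o(r^m)$ for a.e.\ $x$, because singular measures have density zero a.e. Lebesgue's differentiation theorem gives $H_2\Phi(u-u_0)=0$ a.e., and \ref{B2} finishes the proof.\qed

\section{Proofs of the technical lemmata}\label{S5}
\subsection{Proof of Lemma \ref{trace}}\label{S51}
Work in the coordinates $(\pi,\fd)$. On a.e.\ normal segment, $w$ is a $BV$ function of one variable whose limit at the boundary is the trace. Its distance from the trace is at most its variation on the segment, and integrating gives \eqref{tr1}. It follows that the supremum in \eqref{tr2} is
\begin{align*}
\lesssim r^{-m}|\D w|(\Omega\cap B_{2r}(x))+r^{-m}\int_{C_x^r}|w-w(x)|\dH.
\end{align*}
The second term tends to zero at Lebesgue points of the trace. The first does so for $\Hd$-a.e.\ $x$ by Besicovitch's differentiation theorem, since $|\D w|$ is carried by $\Omega$ and hence singular to $\Hd|_{\de\Omega}$.\qed

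\subsection{Proof of Lemma \ref{regular}}\label{S52}
Points of continuity are regular, as one sees with $\chi=1$. In the other two cases it suffices by symmetry to treat the sets $A=\{u_0>s\}$. Passing to a chart, we may work in $\R^m$ and replace the ball in \eqref{thin} by the cube $Q_r$ with center $x$ and side $r$.

\textbf{The $BV$ case.} By the coarea formula, $A$ has locally finite perimeter for a countable dense set of levels $s$. Subsets of thin sets are thin, so these levels suffice. The measure $\D\one_A$ is singular, so a.e.\ $x\notin A$ satisfies
\begin{align*}
|A\cap Q_{2r}|+|\D\one_A|(Q_{2r})=o(r^m).
\end{align*}
Take $\chi=1-\one_A*\varrho_{r^2}$. Then $r^2|\nabla\chi|^2\lesssim|\nabla\chi|$ and $\one_A\chi^2\leq|\one_A-\one_A*\varrho_{r^2}|$. By the standard estimates for mollifications, the integral in \eqref{thin} is $\lesssim|A\cap Q_{2r}|+|\D\one_A|(Q_{2r})$.

\textbf{The $W^{\alpha,p}$ case.} Write $\sigma=\sigma_d$. Since $\alpha p\geq\sigma$, the functions
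\begin{align*}
e_\rho(y)=\int_{B_\rho(y)}\frac{|u_0(y)-u_0(y')|^p}{|y-y'|^{m+\sigma}}\dd y'
\end{align*}
are integrable on a given compact subset of the chart for small $\rho$, and they decrease to $0$ a.e.\ as $\rho\searrow0$. For a cube $Q$ of side $\ell_Q$ put $o_Q=\fint_Q\fint_Q|u_0(y)-u_0(y')|\dd y\dd y'$. Summing over all dyadic subcubes of $Q_r$, including $Q_r$ itself, Jensen's inequality gives
\begin{align*}
\mathcal E_r:=\sum_Qo_Q^p\ell_Q^{m-\sigma}\leq\int_{Q_r}\int_{Q_r}|u_0(y)-u_0(y')|^p\sum_{Q\ni y,y'}\ell_Q^{-m-\sigma}\dd y\dd y'\lesssim\int_{Q_r}e_\rho\dd y
\end{align*}
whenever $\sqrt m\,r<\rho$. Let $x$ be a Lebesgue point of $u_0$ and of $e_{1/j}$ for all large integers $j$, with $e_{1/j}(x)\to0$. Almost every $x$ is of this kind, and for such $x$
\begin{align}
\mathcal E_r=o(r^m).\label{small}
\end{align}

Let $s=u_0(x)+\delta$ with $\delta>0$. For small $r$ the mean of $u_0$ on $Q_r$ is at most $s-\delta/2$. The means on a cube $Q$ and on one of its children differ by at most $2^mo_Q$. Hence
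\begin{align}
\sum_{Q\ni y}o_Q\geq2^{-m-1}\delta\quad\text{for a.e.\ }y\in A\cap Q_r.\label{tele}
\end{align}
Set $\ell_*=r^{2/\sigma}$ and call $Q$ \emph{bad} if
\begin{align*}
o_Q^p\geq c_*\min\Big(\frac{\ell_Q}{\ell_*},\frac{\ell_*}{\ell_Q}\Big)^{1/3}.
\end{align*}
The cubes which are not bad contribute at most $C(p)c_*^{1/p}$ to the sum in \eqref{tele}. For a small $c_*=c_*(\delta,p,m)$, the bad cubes therefore cover $A\cap Q_r$ up to a null set.

A bad cube with $\ell_Q\leq\ell_*$ satisfies, since $\sigma\geq\frac13$,
\begin{align}
r^{-2}\ell_Q^m=(\ell_Q/\ell_*)^\sigma\ell_Q^{m-\sigma}\leq c_*^{-1}o_Q^p\ell_Q^{m-\sigma}.\label{smallbad}
\end{align}
Let $\mathcal B$ be the finite family of bad cubes with $\ell_Q>\ell_*$. If $d=2$, any $Q\in\mathcal B$ would give
\begin{align*}
\mathcal E_r\geq o_Q^p\ell_Q^{1/3}\geq c_*\ell_*^{1/3}=c_*r.
\end{align*}
By \eqref{small}, $\mathcal B$ is then empty for small $r$. If $d\geq3$, then $\ell_*=r^2$ and every $Q\in\mathcal B$ satisfies
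\begin{align}
\ell_Q^m\leq r^2\ell_Q^{m-2}=(\ell_*/\ell_Q)\ell_Q^{m-1}\leq c_*^{-1}o_Q^p\ell_Q^{m-\sigma}.\label{largebad}
\end{align}
We choose $\chi=\min\big(1,\min_{Q\in\mathcal B}\ell_Q^{-1}\dist(\cdot,Q)\big)$, which means $\chi=1$ if $\mathcal B$ is empty. It vanishes on the cubes of $\mathcal B$, so \eqref{smallbad} and \eqref{largebad} give
\begin{align*}
\int_{Q_r}(1-\chi)^2+r^2|\nabla\chi|^2+r^{-2}\one_A\chi^2\dd y\lesssim\sum_{Q\in\mathcal B}(\ell_Q^m+r^2\ell_Q^{m-2})+\sum_{Q\notin\mathcal B\text{ bad}}r^{-2}\ell_Q^m\lesssim c_*^{-1}\mathcal E_r.
\end{align*}
By \eqref{small}, $A$ is thin at $x$.\qed

\subsection{Proof of the Lemmata \ref{alg} and \ref{moll}}\label{S53}
\begin{proof}[Proof of Lemma \ref{alg}]
We may assume $\xi\neq0$. Keeping $z$ fixed and dividing the inequality by $|\xi|$, we may take $|\xi|=1$. Put
\begin{align*}
\xi'=|v|^{-1}v\otimes b,\quad Z=z-\D f^\infty(\xi'),\quad\Delta=f^\infty(\xi)-z\cdot\xi\geq0,\quad\delta=|\xi-\xi'|.
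\end{align*}
By \eqref{ell2}, $Z\cdot\xi\geq c_1\delta^2-\Delta$. By \eqref{fen} and the Lipschitz continuity of $\D f^\infty$ on the sphere, $|Z|\lesssim\sqrt\Delta+\delta$. Since $\Pi_v\xi'=\xi'$, also $|\Pi_v\xi-\xi|\lesssim\delta$. For $\beta\in[0,1]$ we thus have
\begin{align*}
Z\cdot(\xi+\beta\Pi_v\xi)=(1+\beta)Z\cdot\xi+\beta Z\cdot(\Pi_v\xi-\xi)\geq c_1\delta^2-2\Delta-C\beta(\delta^2+\Delta).
\end{align*}
This proves the claim if $q-1$ is small.

Let now $f$ be a function of $|\xi|$, normalized so that $f^\infty=|\cdot|$. Then $\Pi_v$ is an orthogonal projection, and $z=(1-\Delta)\xi$, because subgradients of radial functions are radial. With $a=|\Pi_v\xi|\leq1$ and any $\beta\in[0,1]$,
\[
Z\cdot(\xi+\beta\Pi_v\xi)\geq(1-\Delta)(1+\beta a^2)-(1+\beta)a\geq(1-a)(1-\beta a)-2\Delta\geq-2\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{moll}]
In the chart, $a_\tau(y)\lesssim\fint_{B_\tau(y)}|u_0(y')-u_0(y)|\dd y'$. In the $W^{\alpha,p}$ case, Jensen's inequality gives
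\begin{align*}
\int_{C_x^r}a_\tau^p\dd y\lesssim\tau^{\alpha p}\int_{C_x^r}\int_{B_\tau(y)}\frac{|u_0(y)-u_0(y')|^p}{|y-y'|^{m+\alpha p}}\dd y'\dd y=o(\tau^{\alpha p}).
\end{align*}
For $p_0=\min(p,q)$ we have $\Theta(t)\leq t^{p_0}$ and $\alpha p_0\geq1$. By H\"older's inequality, $\int_{C_x^r}\Theta(a_\tau)=o(\tau^{\alpha p_0})=o(\tau)$.

In the $BV$ case, integration along rays \cite[Lemma 3.81]{AFP} gives
\begin{align*}
a_\tau(y)\lesssim\tau\int_0^1\frac{|\D u_0|(B_{t\tau}(y))}{(t\tau)^m}\dd t\quad\text{for a.e.\ }y.
\end{align*}
For $M>0$ we have $|\D u_0|\leq M\mathcal L^m+\mathfrak m_M$, where $\mathfrak m_M=|\D^su_0|+(|\D^au_0|-M)_+\mathcal L^m$. Since $\Theta(t+t')\lesssim t^q+t'$, Fubini's theorem yields
\begin{align*}
\frac1\tau\int_{C_x^r}\Theta(a_\tau)\dH\lesssim\tau^{q-1}M^q+\mathfrak m_M(C_x^{r+C\tau}).
\end{align*}
It remains to let $\tau\searrow0$ and then $M\to\infty$.
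\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}
As in \cite{ST,DS}, the set $S$ is of Cantor type, and as in \cite{DS} we combine a vector field normal to the boundary with a Poincar\'e type inequality. In place of the planar geometry used there, we prove an isoperimetric inequality with a logarithmic gain. This gain compensates for the curvature and for the difference between $f$ and $f^\infty$.

Fix $x_0\in U$ and a smooth cutoff $\zeta$ with values in $[0,1]$ which equals $1$ near $x_0$. We take its support so small that it meets $\de\Omega$ only in $U$, that $\fd$ is $C^2$ on it, and that it lies in the neighborhood from \eqref{omega}. Let
\begin{align*}
\Xi:[-2,2]^m\times[0,t_0]\to\overline\Omega\cap\{\zeta=1\},\qquad\Xi(y,t)=\Xi(y,0)-t\nu_{\Xi(y,0)},
\end{align*}
be a $C^1$ diffeomorphism onto its image, where $\Xi(\cdot,0)$ parametrizes a small piece of $U$. For a compact set $S\subset\de\Omega$ and $0\leq w\in BV(\Omega)$ we define
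\begin{align*}
\mathcal D_S(w)=\big(|\D w|+\zeta\,\D\fd\cdot\D w\big)(\Omega)+\int_{\de\Omega\setminus S}w\dH.
\end{align*}
The measure in brackets is nonnegative.

\begin{proposition}\label{iso}
There are $v_0\in(0,\frac12)$ and $C>0$ with the following property. For every $\eps>0$ there is a compact set $S\subset U\cap\{\zeta=1\}$ with $0<\Hd(S)<\eps$ which satisfies a) of Theorem \ref{T3} and
\begin{align}
|E|\log^2|E|\leq C\,\mathcal D_S(\one_E)\label{eqiso}
\end{align}
for all sets $E\subset\Omega$ of finite perimeter with $0<|E|\leq v_0$.
\end{proposition}

\begin{proof}[Proof of the theorem using Proposition \ref{iso}]
We use a level set argument of De Giorgi--Stampacchia type. Take $S$ from the proposition, with $\eps$ to be chosen. No constant below depends on $\eps$ or $u_0$. Let $u$ be a minimizer for a datum as in b), take $z$ from Lemma \ref{EL}, and set $V(t)=|\{u>t\}|$. Put $\iota=0$ if $f=f^\infty$ and $\iota=1$ otherwise. For $0\leq a<b$ we test with $\varphi=\min((u-a)_+,b-a)$.

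By \eqref{z1}, for $\xi=\D^au$ we have
\begin{align}
z\cdot\xi\geq f(y,\xi)-f(y,0)\geq C_1^{-1}|\xi|-2C_1\iota.\label{coer}
\end{align}
By \eqref{z2}, $z\cdot\D^su\geq C_1^{-1}|\D^su|$. At points of $\de\Omega\setminus S$ with $\varphi>0$ we have $u>u_0$, so \eqref{z3} gives
\begin{align}
-z\cdot\nu=f^\infty(y,-\nu)\geq C_1^{-1}.\label{offS}
\end{align}
For $a=0$, these bounds together with \eqref{weak} and \eqref{sob} yield
\begin{align}
bV(b)\leq\int_\Omega\varphi\dd y\lesssim|\D\varphi|(\Omega)+\int_{\de\Omega}\varphi\dH\lesssim\iota+b\eps.\label{apriori}
\end{align}

Next let $\check z=\zeta\,\D_\xi f^\infty(y,-\D\fd)$. By \eqref{weak} and \eqref{gg},
\begin{align}
\int_\Omega(z-\check z)\cdot\mathrm{d}\D\varphi+\int_{\de\Omega}\varphi\,(\check z-z)\cdot\nu\dH=\int_\Omega\varphi\div\check z\dd y.\label{ident2}
\end{align}
On $\de\Omega$ we have $\check z\cdot\nu=\zeta f^\infty(y,\nu)\geq0$, and on $S$ this is at least $z\cdot\nu$. By \eqref{offS}, the boundary integral is at least $C_1^{-1}\int_{\de\Omega\setminus S}\varphi\dH$. In the interior, for $\xi=\D^au$,
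\begin{align*}
(z-\check z)\cdot\xi\geq c\big(|\xi|+\zeta\,\D\fd\cdot\xi\big)-C\iota.
\end{align*}
Where $\zeta=0$ this is \eqref{coer}. Elsewhere it follows from $z\cdot\xi\geq f^\infty(y,\xi)-\iota\,\omega(0)$ and from \eqref{ell2} with $\xi'=-\D\fd$, which gives
\begin{align*}
f^\infty(y,\xi)-\check z\cdot\xi\geq(1-\zeta)C_1^{-1}|\xi|+2c_1\zeta\big(|\xi|+\D\fd\cdot\xi\big).
\end{align*}
By \eqref{z2}, the same bound holds for the singular part without the term $C\iota$. Since $\D^a\varphi=\one_{\{a<u<b\}}\D^au$, the coarea formula and \eqref{ident2} show that
\begin{align*}
\int_a^b\mathcal D_S(\one_{\{u>t\}})\dd t=\mathcal D_S(\varphi)\lesssim\int_a^bV(t)\dd t+\iota\,(V(a)-V(b)).
\end{align*}
We differentiate and use \eqref{eqiso}. This gives $V\log^2V\lesssim V-\iota V'$ at a.e.\ $t>0$ with $0<V(t)\leq v_0$. For a smaller constant $v_1>0$ the term $V$ can be absorbed, so that
\begin{align}
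V\log^2V\leq-C\iota V'\quad\text{at a.e.\ $t>0$ with }0<V(t)\leq v_1.\label{ode}
\end{align}
By \eqref{apriori} we can fix $\eps$ and $b_0=C\iota/v_1$ such that $V\leq v_1$ on $(b_0,\infty)$. If $\iota=0$, then \eqref{ode} forces $V(t)=0$ for all $t>0$. If $\iota=1$, consider $1/|\log V|$ on the interval where $t>b_0$ and $V(t)>0$. It is positive, nonincreasing and at most $1/\log2$, and by \eqref{ode} its derivative is at most $-1/C$ a.e. The interval thus has length at most $C/\log2$. This proves b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
Let $Q=(-1,1)^m$ and $\tau_k=2^{-k}$.

\textbf{Step 1. The set.} For large $k$ choose $\ell_k$, with $2/\ell_k$ an integer, and $\rho_k$ such that
\begin{align*}
&\ell_k^2\approx k^{-3}\tau_k,&&\rho_k=k^3\tau_k\ell_k&&\text{if }m=1,\\
&\ell_k^m\approx k^{-4}\tau_k^{m-1},&&\rho_k=\tau_k&&\text{if }m\geq2.
\end{align*}
In both cases
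\begin{align}
k^3\tau_k\lesssim(\rho_k/\ell_k)^m\lesssim k^4\tau_k.\label{fraction}
\end{align}
Divide $Q$ into cubes of side $\ell_k$, and let $A_k$ be the union of the concentric open balls of radius $\rho_k$. By \eqref{fraction}, the compact set
\begin{align*}
S_0=[-\tfrac12,\tfrac12]^m\setminus\bigcup_{k\geq k_0}A_k
\end{align*}
has positive measure if $k_0$ is large. We take $S=\Xi((S_0\cap Q')\times\{0\})$, where $Q'$ is a small closed cube with $|S_0\cap Q'|>0$.

For an indicator function on $\R^m$, the double integral defining $W^{\alpha,p}$ depends only on $\sigma=\alpha p$. It is invariant under complements and subadditive under countable unions. For $\sigma<1$ it is finite for cubes and equals $C(\sigma)\rho^{m-\sigma}$ for balls of radius $\rho$. So a) follows from
\begin{align*}
\sum_k\ell_k^{-m}\rho_k^{m-\sigma}\lesssim\sum_kk^4\tau_k^{1-\sigma/\sigma_d}<\infty\quad\text{for }\sigma<\sigma_d.
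\end{align*}

\textbf{Step 2. A Poincar\'e inequality.} We claim that for $k\geq k_0$ and $w\in C^1(\overline Q)$,
\begin{align}
k^3\int_Qw^2\dd y\lesssim\tau_k\int_Q|\nabla w|^2\dd y+\frac1{\tau_k}\int_{Q\setminus S_0}w^2\dd y.\label{poinc}
\end{align}
This is the usual estimate for perforated domains, cf.\ \cite{RT}. Let $Q''$ be one of the cubes of side $\ell_k$, let $B$ be its ball, and set $I_k=\int_{\rho_k/2}^{\sqrt m\ell_k}t^{1-m}\dd t$. On a ray from the center, and for radii $\rho_k/2<t_1<\rho_k\leq t_2$, the Cauchy--Schwarz inequality gives
\begin{align*}
w(t_2)^2\leq2w(t_1)^2+2I_k\int_{t_1}^{t_2}|\nabla w|^2t^{m-1}\dd t.
\end{align*}
Averaging in $t_1$ and integrating in polar coordinates, we find
\begin{align*}
\int_{Q''}w^2\dd y\lesssim(\ell_k/\rho_k)^m\int_Bw^2\dd y+\ell_k^mI_k\int_{Q''}|\nabla w|^2\dd y.
\end{align*}
We have $I_k\leq\ell_k$ if $m=1$ and $I_k\lesssim k\tau_k^{2-m}$ if $m\geq2$. In both cases $\ell_k^mI_k\lesssim k^{-3}\tau_k$. Using \eqref{fraction} and summing over the cubes gives \eqref{poinc}.

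\textbf{Step 3. Averages of $\one_E$ in the normal direction.} Let $\delta=\mathcal D_S(\one_E)$, and let $W=\one_E\circ\Xi$ on the box $O=(-2,2)^m\times(0,t_0)$. Then
\begin{align}
X:=\big(|\D W|+\D_tW\big)(O)\lesssim\delta.\label{X}
\end{align}
To see this, note that $|\xi|+e\cdot\xi=\frac12|\xi|\,\big|\frac\xi{|\xi|}+e\big|^2$ for unit vectors $e$. The matrices $\D\Xi^T$ map $\D\fd$ to $e_d$ and induce uniformly Lipschitz maps on directions. So $|\D\Xi^T\xi|+e_d\cdot\D\Xi^T\xi\lesssim|\xi|+\D\fd\cdot\xi$, and \eqref{X} follows by a change of variables.

For a.e.\ $y$, the slice $W(y,\cdot)$ is a $BV$ function with values in $\{0,1\}$, and $W(y,0+)$ is the trace \cite[Section 3.11]{AFP}. Let $Y$ be the set of $y$ for which the slice has an upward jump. Then $|Y|\leq(\D_tW)_+(O)\leq X$. For large $k$ put $w_k(y)=\fint_0^{\tau_k}W(y,t)\dd t$. Outside $Y$ the slices are nonincreasing, so
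\begin{align}
W(y,t)\leq w_k(y)^2\leq W(y,0+)\quad\text{for a.e.\ $y\notin Y$ and }t>\tau_k.\label{mono}
\end{align}
The second inequality and the boundary term in $\mathcal D_S$ give
\begin{align}
\int_{Q\setminus S_0}w_k^2\dd y\lesssim\delta.\label{holes}
\end{align}

We also claim that
\begin{align}
\int_Q|w_k(y+e)-w_k(y)|^2\dd y\leq4X\quad\text{for }|e|\leq\tau_k.\label{transl}
\end{align}
Both sides are continuous under strict convergence of $W$ in $BV(O)$, so it suffices to prove this for smooth $W$ with values in $[0,1]$. Let $J=|\D W|+\de_tW$. For $\kappa\in(0,1]$ we have
\begin{align*}
|\nabla_yW|=\sqrt{J(J-2\de_tW)}\leq\kappa^{-1}J-\kappa\,\de_tW.
\end{align*}
With $j(y)=\int_0^{\tau_k}J(y,t)\dd t$, integration in $t$ gives $\tau_k|\nabla w_k|\leq\kappa^{-1}j+\kappa$. Hence
\begin{align*}
|w_k(y+e)-w_k(y)|\leq\frac1\kappa\int_0^1j(y+se)\dd s+\kappa.
\end{align*}
Choosing $\kappa$ as half the left-hand side, we get $|w_k(y+e)-w_k(y)|^2\leq4\int_0^1j(y+se)\dd s$. Integration in $y$ proves \eqref{transl}.

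\textbf{Step 4. The volume near $S$.} By \eqref{X} and \eqref{transl}, the function $\tilde w_k=w_k*\varrho_{\tau_k}$ satisfies
\begin{align*}
\int_Q|w_k-\tilde w_k|^2+\tau_k^2|\nabla\tilde w_k|^2\dd y\lesssim\delta.
\end{align*}
We apply \eqref{poinc} to $\tilde w_k$ and use \eqref{holes}. This gives $\tau_k\int_Qw_k^2\dd y\lesssim(k^{-3}+\tau_k)\delta\lesssim k^{-3}\delta$. By the first inequality in \eqref{mono}, applied on each layer $\tau_k<t<2\tau_k$, we obtain for all large $N$
\begin{align}
\int_{Q\times(0,\tau_N)}W\leq\sum_{k>N}\tau_k\Big(|Y|+\int_Qw_k^2\dd y\Big)\lesssim N^{-2}\delta.\label{near}
\end{align}

\textbf{Step 5. The remaining volume.} Let $\theta=\min(1,\tau_N^{-1}\dist(\cdot,S))$. For large $N$, the set $\Omega\cap\{\theta<1\}$ lies in $\Xi(Q\times(0,\tau_N))$, so \eqref{near} gives $\int_E(1-\theta)\dd y\lesssim N^{-2}\delta$. Since $\theta$ vanishes on $S$, the definition of $\mathcal D_S$ and \eqref{gg} imply $\int_{\de\Omega}\theta\one_E\dH\leq\delta$ and
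\begin{align*}
\int_\Omega\theta\dd|\D\one_E|\leq\delta-\int_\Omega\theta\zeta\,\D\fd\cdot\mathrm{d}\D\one_E\lesssim\delta+\tau_N^{-1}|E|.
\end{align*}
H\"older's inequality and \eqref{sob} for $\theta\one_E$ now give $\int_E\theta\dd y\lesssim|E|^{1/d}(\delta+\tau_N^{-1}|E|)$. For small $|E|$ we choose $N$ with $\tau_N\approx|E|^{1/(2d)}$ and arrive at
\begin{align*}
|E|\lesssim\frac\delta{\log^2|E|}+|E|^{\frac1d}\delta+|E|^{1+\frac1{2d}}.
\end{align*}
For small $v_0$ the last term can be absorbed, and \eqref{eqiso} follows. None of the constants in Steps 2--5 depends on the cube $Q'$, and so none depends on $\eps$.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S7}
The datum will point in the direction of a unit vector field which oscillates at all scales. Averaging shortens such a field, and this leaves room for a calibration of $u=0$.

\begin{proposition}\label{curve}
There are a $c>0$ and a $2\pi$-periodic $\gamma\in C^{1/2}(\R,S^1)$ with mean zero such that
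\begin{align*}
\mathcal V(\vartheta,r):=1-\Big|\fint_{\vartheta-r}^{\vartheta+r}\gamma\dd t\Big|^2\geq cr\quad\text{for all }\vartheta\in\R,\ r\in(0,\pi].
\end{align*}
\end{proposition}

Since $|\gamma|=1$, the quantity $\mathcal V$ is the variance of $\gamma$ on $(\vartheta-r,\vartheta+r)$.

\begin{proof}[Proof of the theorem using Proposition \ref{curve}]
Let $\Gamma$ be the periodic primitive of $\gamma$ with mean zero. Define
\begin{align*}
\Psi(\vartheta,r)=\frac12\int_{-1}^1\Gamma(\vartheta+rs)\dd s\quad\text{for }0\leq r\leq\pi.
\end{align*}
It vanishes at $r=\pi$, and we extend it by zero to a Lipschitz function on $\{r\geq0\}$. For $r<\pi$ we have $|\de_\vartheta\Psi|^2=1-\mathcal V$ and
\begin{align*}
\de_r\Psi=\frac12\int_{-1}^1s\,\big(\gamma(\vartheta+rs)-\de_\vartheta\Psi\big)\dd s.
\end{align*}
By the Cauchy--Schwarz inequality, $|\de_r\Psi|^2\leq\frac13\mathcal V$. Thus $|\D\Psi|^2\leq1-c'r$ for $r<\pi$, where $c'=\frac23c$.

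For $y\in B_1(0)$ let $\rho=|y|$, let $\vartheta$ be the polar angle of $(y_1,y_2)$, and let $y^\perp=(-y_2,y_1,0,\dots,0)$, so that $y^\perp\cdot\D=\de_\vartheta$. Fix an integer $N\geq4$ with $c'N\geq2d$ and set
\begin{align*}
\Psi_N(y)=\frac1N\Psi(N\vartheta,N(1-\rho)),\qquad z=\rho^{1-d}\Big(\de_\vartheta\Psi_N\otimes\frac y\rho-\de_\rho\Psi_N\otimes y^\perp\Big).
\end{align*}
The field $z$ vanishes for $\rho<1-\pi/N$. For larger $\rho$, Bernoulli's inequality gives
\begin{align*}
|z|^2\leq\rho^{2-2d}(1-2d(1-\rho))\leq\rho^2.
\end{align*}
Write $\gamma_N=\gamma(N\vartheta)$. For smooth $w$, we use polar coordinates and integrate by parts in $\vartheta$ to get
\begin{align*}
\int_\Omega z\cdot\D w\dd y&=\int_{S^{d-1}}\int_0^1\de_\vartheta\Psi_N\cdot\de_\rho w-\de_\rho\Psi_N\cdot\de_\vartheta w\dd\rho\dH\\
&=-\int_{S^{d-1}}\int_0^1\de_\rho(\Psi_N\cdot\de_\vartheta w)\dd\rho\dH=\int_{\de\Omega}\gamma_N\cdot w\dH.
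\end{align*}
By strict approximation, $\int_{\de\Omega}\gamma_N\cdot w\dH\leq\int_\Omega\rho\dd|\D w|$ for all $w\in BV(\Omega,\R^2)$.

Let $u_0(y)=|(y_1,y_2)|\,\gamma_N(y)$. This function is in $C^{1/2}(\de\Omega,\R^2)$, it is nonzero a.e., and $\gamma_N\cdot u_0=|u_0|$. For every $w\in BV(\Omega,\R^2)$,
\begin{align*}
\F(w)\geq|\D w|(\Omega)+\int_{\de\Omega}\gamma_N\cdot(u_0-w)\dH\geq\int_\Omega(1-\rho)\dd|\D w|+\F(0).
\end{align*}
So $0$ is a minimizer, and every minimizer $w$ is constant. Equality in the first step forces this constant to be parallel to $\gamma_N$ a.e. As $\gamma$ is continuous with mean zero, its values do not lie on one line, and hence $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
We take $\gamma=(\cos\mathcal W,\sin\mathcal W)$ with the Weierstrass type function
\begin{align*}
\mathcal W(t)=t+\sum_{k\geq1}10^{-k}\cos(100^kt).
\end{align*}
Then $\gamma\in C^{1/2}$, because $\sum_k\min(10^k|t-t'|,2\cdot10^{-k})\lesssim|t-t'|^{1/2}$. Since $\gamma(t+\pi)=-\gamma(t)$, it is $2\pi$-periodic with mean zero.

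Given $r\in(0,\pi]$, let $k\geq1$ be minimal with $100^{-k}\pi\leq r$, so that $10^{-k}\approx\sqrt r$. The interval $[\vartheta-r,\vartheta+r]$ contains two consecutive multiples $t_1,t_2$ of $100^{-k}\pi$. Between them, the $k$-th summand changes by $\pm2\cdot10^{-k}$ and the later ones do not change. The earlier ones and the linear term change in total by at most $\frac\pi910^{-k}$. Therefore $|\gamma(t_1)-\gamma(t_2)|\approx\sqrt r$. By H\"older continuity, the lower bound persists when $t_1$ and $t_2$ vary in subintervals of length $\approx r$. Hence, averaging over $(\vartheta-r,\vartheta+r)$,
\[
\mathcal V(\vartheta,r)=\frac12\fint\fint|\gamma(t)-\gamma(t')|^2\dd t\dd t'\gtrsim r.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{conv}}\label{app}
Write $F=f^\infty(x,\cdot)$ and $Z=z-\D F(\xi)$, so that $|Z|\leq2C_1$. The second derivatives of $F$ are bounded on $B_{1/2}(\xi)$, uniformly in $x$ and $\xi$. For $0<\eps<1/(4C_1)$, the inclusion $z\in K_x$ and Taylor's formula give
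\begin{align*}
z\cdot(\xi+\eps Z)\leq F(\xi+\eps Z)\leq\D F(\xi)\cdot(\xi+\eps Z)+C\eps^2|Z|^2.
\end{align*}
Thus $-Z\cdot\xi\geq(\eps-C\eps^2)|Z|^2$, which is \eqref{fen} for small $\eps$.

Under \eqref{ell}, the function $F^2-\frac{C_2}2|\cdot|^2$ is convex. For $a=\xi/F(\xi)$ and $b=\xi'/F(\xi')$ we obtain
\begin{align*}
0=F(a)^2-F(b)^2\geq2\D F(b)\cdot(a-b)+\frac{C_2}2|a-b|^2.
\end{align*}
Since $\D F(b)\cdot b=1=F(a)$, this reads $F(a)-\D F(\xi')\cdot a\geq\frac{C_2}4|a-b|^2$. Now \eqref{ell2} follows, because $|a|,|b|\approx1$ and hence $|\xi-\xi'|\lesssim|a-b|$.\qed

\end{document}
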